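\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\head}[1]{\medskip\textit{\textbf{#1.}}}

\begin{document}
\title{Robust communication with several deviators per stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sender and a receiver communicate through a network of intermediaries. Any $k$ intermediaries may deviate at each stage, and the deviators may change from stage to stage. For $k=1$, Laclau, Renou and Venel identify two disjoint paths as the condition for replicating all equilibrium outcomes of direct communication. We solve the problem for every $k$: replication is possible if and only if $k+1$ disjoint paths join the sender to the receiver. It is exact, takes a bounded number of stages, and covers infinite sets of states, messages and actions. The same condition characterizes the replication of all communication equilibria. For direct communication, the threshold becomes $k+2$ when only private messages are available, and $2k+1$ when deviators can share information outside the network.
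\end{abstract}

\maketitle

\section{Introduction}

A report written at the bottom of an organization passes through many hands before it reaches the person who acts on it. Each of them may lose it, garble it or rewrite it. In a large organization, several such failures can occur on the same day, and the people responsible need not be the same from one day to the next. How many independent reporting lines does the organization need?

Laclau, Renou and Venel (2020, 2024), henceforth LRV, formalize this question with sender-receiver games played on a network. They look for a protocol that reproduces any equilibrium outcome of face-to-face communication, whatever the intermediaries' preferences, as long as no two intermediaries deviate at the same stage. Their main theorem says that two disjoint paths are necessary and sufficient. We keep their model and allow $k$ deviators at each stage. Our main result is that $k+1$ disjoint paths are necessary and sufficient. With fewer paths, $k$ intermediaries can cut off the receiver by staying silent. Thus, a network that withstands the silence of any $k$ fixed intermediaries also withstands arbitrary manipulation by a changing group of $k$.

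To see what stands in the way, let $k=2$ and take three disjoint paths. Two of the receiver's three neighbors can tell the same lie at every stage, so the truth may be outvoted however often it is repeated. Nor can the receiver hope to find a trustworthy path, since every intermediary may deviate at some point. Finally, any evidence that the sender copies from one path to another gives the deviators a way to exchange the secrets that make such evidence credible.

Our protocol handles the last difficulty by controlling what passes between paths. To transmit a bit, the sender either lets information cross from one path to another or lets none cross. A counting argument shows that the receiver can tell which. Bits are not enough, however, because the horizon is finite and the message may be a real number. The sender therefore also encodes his message as the strength of a correlation between two paths. This correlation carries no information from one path to the other. Deviators can weaken it but cannot strengthen it. To prevent it from reaching the receiver intact, they must spend nearly all their deviations, and in that case finitely many bits identify the message.

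We derive two further results. First, $k+1$ paths also suffice to replace a trusted mediator. Second, we determine how the threshold moves with the assumptions. It is $k+2$ without group meetings, and $2k+1$ if deviators collude outside the network. If the sender and the receiver may be among the $k$ deviators, the least number of paths that guarantees transmission is $2k$.

\head{Related literature} The closest work is LRV. We borrow their model, their use of continuously distributed keys, and the idea that a player reports the lies he overhears from his successor. Our references to their proofs are to the 2020 preprint. We do not rely on their results. Indeed, Proposition \ref{prop:open} shows that the mechanism of the preprint must be modified on some networks, even for $k=1$.

In computer science, reliable transmission over private channels against a coordinated adversary who controls $k$ fixed nodes requires $2k+1$ disjoint paths (Dolev et al., 1993). Franklin and Wright (2000) show that $k+1$ paths with disjoint neighborhoods suffice, up to a small probability of error, when each message is heard by all neighbors of its author. They too use keys heard on both sides of a node. Renault and Tomala (2008) and Yang and Desmedt (2011) treat general networks. In these papers, the corrupted set is fixed, so one path is honest throughout. Moving adversaries go back to Ostrovsky and Yung (1991). Patra et al.\ (2009) show that mobility does not alter the condition for perfectly reliable transmission over private channels; see also Bonomi et al.\ (2020). The sufficiency of $2k+1$ paths is therefore not new. We know of no earlier result with fewer paths for $k\ge2$ moving deviators.

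The correlations we use are noisy versions of the boxes of Popescu and Rohrlich (1994), and the receiver measures them with the test of Clauser et al.\ (1969). Beigi and Gohari (2015, Theorem 10) prove that local processing cannot strengthen such boxes, in the range relevant to us. The first step of our Lemma \ref{lem:corr} is a version of their bound and, like theirs, rests on the tensorization of maximal correlation (Witsenhausen, 1975). We need an almost sure form of the bound, which we prove.

Finally, Forges (1990), B\'ar\'any (1992) and Gerardi (2004) replace a mediator with cheap talk, and Abraham et al.\ (2006) do so in the presence of coalitions. These papers let all players talk to each other. Like LRV, we use the jointly controlled lotteries of Aumann, Maschler and Stearns (see Aumann and Maschler, 1995).

\section{Robust communication}

\subsection{The problem}
All spaces are Polish, all maps and probability kernels are Borel, and expected payoffs are assumed to be well defined. A sender $S$ observes a state $\omega\in\Omega$ drawn from a prior $\nu$. A receiver $R$ chooses $a\in A$. They are non-adjacent nodes of a finite undirected network $\Net$, whose other nodes form the set $I$ of intermediaries. Each player $v$ has a payoff $u_v(a,\omega)$. Paths from $S$ to $R$ are \emph{disjoint} if they share no intermediary, and $\kappa$ denotes the largest number of disjoint paths. We fix an integer $k\ge1$.

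\head{Direct communication} In a direct communication game, $S$ picks a message in a set $M$, and $R$ sees it and acts. Let $\mathcal E^d\subseteq\Delta(A\times\Omega)$ be the set of distributions induced by its Nash equilibria.

\head{Communication game on a network} A \emph{channel} is a pair $(v,G)$, where $G$ is a non-empty set of neighbors of $v$. It is \emph{private} if $G$ is a singleton. A \emph{mechanism} specifies a finite horizon $T$ and, for each channel, a non-empty set of messages that depends neither on time nor on history. A channel with a single message is \emph{closed}. At each stage, all players simultaneously choose a message on each of their channels. The message chosen on $(v,G)$ is \emph{broadcast}: every member of $G$ sees it, together with the channel. The receiver acts after stage $T$, unless he chooses to act earlier and end the game.

\head{Strategies and equilibrium} A player's history consists of the messages he has sent and received, plus the state in the case of $S$. His strategy $\sigma_v=(\sigma_{v,t})_t$ maps his histories to distributions over his choices. Given a profile $\sigma$, let $\Sigma_k(\sigma)$ be the set of profiles $\sigma'$ for which there are sets $D_1,\dots,D_T\subseteq I$, each of size at most $k$, such that
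\[
\sigma'_{v,t}=\sigma_{v,t}\quad\text{whenever } v\notin D_t.
\]
A player outside $D_t$ is \emph{obedient} at stage $t$.

\begin{definition}\label{def:robust}
The network allows \emph{$k$-robust implementation of direct communication} if there is a mechanism with the following property. For every direct communication game, every $\mu\in\mathcal E^d$ and all payoffs of the intermediaries, the induced game has a Nash equilibrium $\sigma$ such that every $\sigma'\in\Sigma_k(\sigma)$ induces the distribution $\mu$ on $A\times\Omega$.
\end{definition}

For $k=1$, this is Definition 1 of LRV.

\subsection{Discussion}
Two features of this definition matter. A deviator conditions only on his own history, and the designer chooses the message sets, so he may close a channel. Section \ref{sec:assumptions} shows that neither feature can be dropped. Deviators may agree on a plan in advance and may hide information in any message they send.

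It is immaterial that the sets $D_t$ are fixed in advance. Our protocols prescribe pure strategies to the intermediaries, and there are finitely many sequences $(D_t)_t$, each of which leads to failure with probability zero. Hence, whatever strategies the intermediaries use, the protocols succeed almost surely on the event that at most $k$ of them depart from their instructions at each stage.

Our solution concept is Nash equilibrium. We make no claim about refinements.

\section{Results}

We state the results here and explain the ideas behind them. The proofs are in the Appendix.

\subsection{The main result}

\begin{theorem}\label{th:main}
For every $k\ge1$, the network allows $k$-robust implementation of direct communication if and only if $\kappa\ge k+1$.
\end{theorem}

Necessity follows from Menger's theorem. For sufficiency, the sender draws the message he would have sent in the direct game, and it remains to deliver that message.

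\subsection{Reliability}
Every Polish space embeds measurably in $[0,1]$, so we take the sender's private information to be a number $m\in[0,1]$.

\begin{definition}
Transmission is \emph{$k$-reliable} if there are a mechanism, a profile $\sigma$ and a decoding rule for $R$ such that, for every $m$ and every $\sigma'\in\Sigma_k(\sigma)$, the receiver decodes $m$ with probability one. It is \emph{strongly $k$-reliable} if this remains true when the sets $D_t$ may contain $S$ and $R$, subject to $S\notin D_1$.
\end{definition}

\begin{theorem}\label{th:rel}
Transmission is $k$-reliable if and only if $\kappa\ge k+1$. Given $k+1$ disjoint paths with at most $\ell$ intermediaries each, a bit can be transmitted in $(8k+4)\ell+2$ stages, and an arbitrary message in $O(k^3\ell^2)$ stages.
\end{theorem}

The intermediaries have a simple task. They relay streams of \emph{packets} in both directions, always speaking to their two neighbors on the path at once. A player who hears his successor change a forward packet sends an \emph{accusation} backward.

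The protocol rests on the following dichotomy. Either backward packets get through untouched on two different paths, or the deviators interfere with every backward packet on $k$ paths. In the second case, we say that they \emph{jam}. Jamming uses nearly all their deviations, at the rate of one per backward packet. But an accusation travels together with a backward packet, so to change a forward packet and then suppress the accusation they must hit the same backward packet twice. Deviators who jam can thus conceal only a few lies.

To send the bit $0$, the sender fills his packets with random keys and copies nothing between paths. To send $1$, he fills them with zeros and then repeats on every path all that he has heard. The receiver sends keys of his own. If the bit is $0$, no genuine key ever appears on a second path. If it is $1$, either one of the receiver's keys comes back on another path, or the deviators have jammed. In the latter case, nearly every non-zero value they invent is quoted on another path.

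For a real message $m$, the receiver sends a random binary sequence on each path. Given two such sequences $x$ and $y$, the sender returns sequences of signs $U$ and $V$ on two different paths. Each is uniformly distributed, but
\[
\E[U_nV_n\mid x,y]=\rho\,(-1)^{x_ny_n},\qquad \rho=\frac{3+m}{4}.
\]
The receiver measures the long-run average of $(-1)^{x_ny_n}U_nV_n$ for all the pairs of sequences that reach him. No manipulated pair scores more than $\rho$. Without jamming, some pair scores exactly $\rho$, so the highest score reveals $m$. With jamming, the lists of accused packets identify $m$, and these lists can be sent bit by bit.

\subsection{Mediated communication}
A (canonical) communication equilibrium is a kernel $\varphi:\Omega\to\Delta(A)$, from reported states to recommended actions, under which $S$ does not gain by misreporting and $R$ does not gain by disobeying (Forges, 1986; Myerson, 1986). We define \emph{$k$-robust implementation of mediated communication} by replacing $\mathcal E^d$ in Definition \ref{def:robust} with the set of distributions induced by communication equilibria.

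\begin{theorem}\label{th:med}
For every $k\ge1$, the network allows $k$-robust implementation of mediated communication if and only if $\kappa\ge k+1$.
\end{theorem}

LRV let the sender and two of his neighbors compute the recommendation, and take a majority. With $k\ge2$ and only $k+1$ neighbors, the obedient players need not form a majority. We use unanimity instead. The sender's neighbors overrule him only if all their reports agree. This happens whenever the sender alone deviates, while $k$ deviators can never produce a unanimous false report.

\subsection{The role of the assumptions}\label{sec:assumptions}
Say that deviators \emph{collude} if, after each stage $t$, the members of $D_t$ can pass anything they know to the members of $D_{t+1}$ outside the network.

\begin{theorem}\label{th:var}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If all channels other than private ones must be closed, transmission is $k$-reliable if and only if $\kappa\ge k+2$.
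\item[(ii)] If deviators collude, transmission is $k$-reliable if and only if $\kappa\ge 2k+1$.
\item[(iii)] Transmission is strongly $k$-reliable if $\kappa\ge2k$. It is not if $S$ has fewer than $2k$ neighbors.
\end{enumerate}
\end{theorem}

Part (iii) extends the strong reliability theorem of LRV, which is the case $k=1$. The new content of part (ii) is necessity. Broadcasting lowers the threshold to $k+1$ against deviators who collude but do not move (Franklin and Wright, 2000), and $k+1$ paths also suffice against deviators who move but do not collude (Theorem \ref{th:rel}). Against deviators who do both, broadcasting is of no help. Moreover, open channels can provide the means to collude.

\begin{proposition}\label{prop:open}
Let $C_0$ and $C_1$ be disjoint non-empty sets of at most $k$ intermediaries each, whose union separates $S$ from $R$. Suppose that a mechanism gives every member of either set a private channel, with uncountably many messages, to every member of the other. Then this mechanism achieves neither $k$-reliable transmission nor $k$-robust implementation.
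\end{proposition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=8mm}]
\node (S) at (0,0) {$S$};
\node (a) at (2.5,1) {$1$};
\node (b) at (2.5,-1) {$2$};
\node (R) at (5,0) {$R$};
\draw (S)--(a)--(R)--(b)--(S);
\draw (a)--(b);
\end{tikzpicture}
\caption{Private messages between $1$ and $2$ must be restricted.}
\label{fig:chord}
\end{figure}

The mechanism in the preprint of LRV gives uncountably many messages to every channel. By Proposition \ref{prop:open}, it cannot work on the network of Figure \ref{fig:chord}. The proof of their Lemma 2 assumes that a key remains unknown to other players, whereas a deviator can hand it to the next deviator. The statement of their theorem is unaffected, since their definition allows channels to be closed.

\section{Concluding remarks}

The number of paths in Theorems \ref{th:main}--\ref{th:med} is optimal. For a bit and $\ell\ge2$, so is the order of the number of stages. To see this, let the network consist of $k+1$ paths with $\ell$ intermediaries each, and mark the first intermediary of each path. At each stage, exempt one path, in cyclic order. The marked players of the other $k$ paths send fixed messages, and the mark of the exempt path advances one step. Nobody beyond the marks learns anything about the bit, so more than $(k+1)(\ell-1)$ stages are needed.

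For arbitrary messages, the proof of Theorem \ref{th:var}(i) achieves $O(k\ell)$ stages with $k+2$ paths. We do not know whether this is possible with $k+1$ paths. We also leave open the characterization of the networks on which all channels may remain open. Theorem \ref{th:var}(ii) and Proposition \ref{prop:open} show that $2k+1$ disjoint paths always suffice for this purpose, and that $2k$ may not.

\appendix
\section*{Appendix}

We prove Theorem \ref{th:rel} first, since the other results build on it. We use three standard facts.

First, by Menger's theorem, some set of $\kappa$ intermediaries separates $S$ from $R$.

Second, every Polish space admits a Borel injection into any uncountable Polish space, with a Borel left inverse (Kechris, 1995, Section 15). All our open channels have the message set $[0,1]$. At each stage, the protocol can therefore prescribe any format for a message, and every message, including a deviator's, is read as an object of that format.

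Third, for every kernel $\varphi:X\to\Delta(Y)$ there is a Borel map $f:X\times[0,1)\to Y$ such that $f(x,\xi)$ has law $\varphi(x)$ when $\xi$ is uniform (Kallenberg, 2002, Lemma 3.22). We may thus generate all randomizations from independent uniform \emph{seeds}, one per player and stage. To prove that an event is almost sure, we may condition on the deviators' seeds and treat their strategies as pure. Conversely, to prove impossibility, we may let the deviators share random variables that are independent of the obedient players' seeds. By Fubini's theorem, a protocol that succeeds almost surely for each value of these variables also succeeds almost surely when they are random.

\section{Proof of Theorem \ref{th:rel}}

If $\kappa\le k$, let the members of a separating set of size $\kappa$ send fixed messages at all stages. The law of the receiver's history is then independent of $m$, so transmission is not $k$-reliable.

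From now on, let $K=k+1$ and fix disjoint paths $P_1,\dots,P_K$, where $P_i$ has $\ell_i\le\ell$ intermediaries. Put
\[
d=2k\ell,\qquad N=2d+1,\qquad B=N+2\ell,
\]
so that
\begin{equation}\label{eq:budget}
kB=kN+d,\qquad KN-kB=d+1.
\end{equation}

\subsection{The communication blocks}\hfill

\head{The channels} Each intermediary on a path has one open channel, to the pair formed by his two neighbors on that path. Each of $S$ and $R$ has a private channel to each of his $K$ neighbors on the paths. Each also has one channel to these $K$ neighbors jointly, which carries a fixed message except in the proof of Theorem \ref{th:med}. All other channels are closed. Consequently, the intermediaries of $P_i$ hear only each other and what $S$ and $R$ send on $P_i$.

\head{The strategies in a block} A \emph{block} has $B$ stages, numbered from $1$. One of $S$ and $R$ is its \emph{origin}, and the other is its \emph{destination}. Write $P_i$ as $v_0,v_1,\dots,v_{\ell_i+1}$, starting from the origin. A message has three fields: a forward value, a backward value and an accusation. Any field not specified below takes a default value, which for the accusation field is ``none.''

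At each stage $t\le N$, the origin sends a forward value to $v_1$ and the destination sends a backward value to $v_{\ell_i}$. These values depend on the use made of the block. At each stage $t\ge2$, intermediary $v_r$ repeats the forward value sent by $v_{r-1}$ and the backward value sent by $v_{r+1}$ at stage $t-1$. There are thus $KN$ \emph{forward packets} and $KN$ \emph{backward packets}, each named by its path and its stage of departure. Intermediary $v_r$ \emph{handles} the forward packet $(i,t)$ at stage $t+r$, and the backward packet $(i,t)$ at stage $t+\ell_i+1-r$.

Intermediary $v_r$ \emph{alters} a forward packet $p$ to $z$ if he sends the forward value $z$ when handling $p$, while $v_{r-1}$ sent a different one at the previous stage. Player $v_{r-1}$ observes this. The accusation field of $v_r$ at a stage $t\ge2$ is filled as follows:
\begin{itemize}
\item if $v_{r+1}$ is an intermediary and altered $p$ to $z$ at stage $t-1$, it is $(p,z)$;
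\item otherwise, it repeats the accusation field sent by $v_{r+1}$ at stage $t-1$.
\end{itemize}
The origin applies the same rule on each path, but \emph{records} the result instead of sending it. A forward packet $p$ is \emph{accused} if some pair $(p,z)$ is recorded.

\subsection{Two key properties of a block}
Fix $\sigma'\in\Sigma_k(\sigma)$ and the associated sets $D_t$. A \emph{fault} is a pair $(v,t)$ with $v\in D_t$ on one of the paths. A block contains at most $kB$ faults, and each fault handles at most one forward and one backward packet. A packet is \emph{clean} if no fault handles it, in which case it arrives unchanged. The block is \emph{jammed} if at most one path has a clean backward packet.

The \emph{line} $(i,u)$ is the set of pairs $(v_r,t)$ such that $v_r$ is an intermediary of $P_i$, $t$ is a stage of the block, and $t+r=u$. Accusations and backward packets travel along lines, and different backward packets occupy different lines. The last fault on a line is \emph{exposed}. All other faults are \emph{covered}.

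\begin{lemma}\label{lem:block}
In every block, the following hold.
\begin{enumerate}
\item[(a)] At least $d+1$ forward packets are clean.
\item[(b)] The number of accused packets is at most the number of exposed faults.
\item[(c)] If a forward packet $p$ arrives with a value $z$ other than the one sent, and $(p,z)$ is not recorded, then a covered fault handles $p$.
\item[(d)] If no path other than $P_j$ has a clean backward packet, then the number of faults that are covered or lie on $P_j$ is at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:budget}.

(b) The origin makes at most one record per line, namely at stage $u$ for the line $(i,u)$. Along a line without faults, nobody alters a packet and the accusation field remains ``none.'' So each record comes from its own line containing a fault, and that line has an exposed fault.

(c) Let $p=(i,t)$, and let $v_r$ be the last intermediary who alters $p$. He alters it to $z$, and $(v_r,t+r)$ is a fault. Suppose that it is exposed. Then $v_{r-1},\dots,v_1$ are obedient at stages $t+r+1,\dots,t+2r-1$, respectively. Player $v_{r-1}$ forms the accusation $(p,z)$. It is passed on without being replaced, because obedient players alter nothing. The origin records it at stage $t+2r\le B$, a contradiction.

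(d) The $kN$ backward packets of the other paths occupy $kN$ lines, each of which has an exposed fault. At most $kB-kN=d$ faults remain.
\end{proof}

Call a value \emph{supported} if at least $d+1$ forward packets that are not accused arrive with that value.

\begin{lemma}\label{lem:support}
Suppose that the origin sends the same value $z$ in all forward packets. Then $z$ is supported. If the block is jammed, no other value is supported.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}(c), the number of packets that are not accused and arrive with a value other than $z$ is at most the number of covered faults. Together with (b), this shows that at most $kB$ packets are accused or arrive with a wrong value. At least $d+1$ packets remain. In a jammed block, there are at most $d$ covered faults by (d), so no wrong value is supported.
\end{proof}

\subsection{Transmitting a bit}
One of $S$ and $R$ transmits a bit $b$ to the other in two blocks, acting as the origin of both.

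In the first block, values lie in $[0,1]$. The destination draws independent uniform keys $y_1,\dots,y_K$ and sends $y_i$ in all backward packets of $P_i$. If $b=0$, the origin sends an independent uniform key in each forward packet. If $b=1$, he sends $0$ in each.

In the second block, forward values are finite lists of numbers and backward values are the default. If $b=0$, the origin sends the empty list. If $b=1$, he sends, in all forward packets, the list of all the values that reached him in the first block, either in a backward packet or in a recorded accusation.

A number is \emph{quoted off $P_i$} if it belongs to a list that arrives on a path other than $P_i$. A forward packet of the first block on $P_i$ is \emph{unexplained} if it arrives with a non-zero value that is not quoted off $P_i$. The destination decodes $1$ if some $y_i$ is quoted off $P_i$, or if at most $d$ packets are unexplained. Otherwise, he decodes $0$.

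\begin{lemma}\label{lem:bit}
Whatever the histories before these two blocks, the destination decodes $b$ with probability one.
\end{lemma}

\begin{proof}
Fix the earlier histories and pure strategies for the deviators.

Let $b=0$. Nothing that $S$ and $R$ send in the two blocks depends on what they receive. The lists arriving on $P_j$ are therefore functions of the keys sent on $P_j$. A key sent on $P_i$, with $i\ne j$, is uniform and independent of these finitely many finite lists. Hence, almost surely, all keys are non-zero and none is quoted off its own path. By Lemma \ref{lem:block}(a), at least $d+1$ packets are then unexplained, and the destination decodes $0$.

Let $b=1$. By Lemma \ref{lem:block}(a), the origin's list arrives unchanged on some path $P_j$. If a path $P_i$ with $i\neq j$ has a clean backward packet in the first block, then $y_i$ is quoted off $P_i$. Otherwise, Lemma \ref{lem:block}(d) applies to the first block with this $j$. An unexplained packet on $P_j$ has changed value, so a fault on $P_j$ handles it. If an unexplained packet $p$ on another path arrives with value $z$, then $(p,z)$ was not recorded, since otherwise $z$ would be in the list arriving on $P_j$. By Lemma \ref{lem:block}(c), a covered fault handles $p$. So at most $d$ packets are unexplained. In both cases, the destination decodes $1$.
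\end{proof}

The two blocks take $2B=(8k+4)\ell+2$ stages.

\subsection{A correlation that cannot be strengthened}
Let $x=(x^1,\dots,x^K)$ consist of independent uniform elements of $\{0,1\}^{\mathbb N}$. For distinct indices $a,b$ and sequences $f,g\in\{-1,1\}^{\mathbb N}$, define the \emph{score}
\[
W_{ab}(f,g)=\liminf_{L\to\infty}\frac1L\sum_{n=1}^L(-1)^{x^a_nx^b_n}f_ng_n .
\]

\begin{lemma}\label{lem:corr}
Let $1/\sqrt2\le\rho\le1$. Suppose that, given $x$, the pairs $(U_c,V_c)$, $c\in\mathbb N$, are independent, each $U_c$ and each $V_c$ is a uniform sign, and $\E[U_cV_c\mid x]=r_c(x)\in[-\rho,\rho]$. Let $i\ne j$, and let $f=f(x^i,U)$ and $g=g(x^j,V)$ be sequences of signs. Then $W_{ab}(f,g)\le\rho$ almost surely, for all $a\neq b$.
\end{lemma}

\begin{proof}
\emph{Step 1: the expected score is at most $\rho$.} Fix $n$ and put $\chi=(-1)^{x^a_nx^b_n}$. Given $x$, both $U$ and $V$ are uniform. Hence $\alpha=\E[f_n\mid x]$ depends only on $x^i$, and $\beta=\E[g_n\mid x]$ depends only on $x^j$. For fixed $x$, expand $f_n$ and $g_n$ in the orthonormal bases $\prod_{c\in J}U_c$ and $\prod_{c\in J}V_c$, where $J$ ranges over the finite subsets of $\mathbb N$. Independence of the pairs and the Cauchy--Schwarz inequality give
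\begin{equation}\label{eq:cov}
\big|\E[f_ng_n\mid x]-\alpha\beta\big|
=\Big|\sum_{J\ne\emptyset}\hat f_n(J)\hat g_n(J)\prod_{c\in J}r_c(x)\Big|
\le\rho\sqrt{1-\alpha^2}\sqrt{1-\beta^2}.
\end{equation}
Write $s_h=(-1)^{x^h_n}$, so that $\chi=(1+s_a+s_b-s_as_b)/2$. Put $\alpha_0=\E\alpha$, $\alpha_1=\E[\alpha s_i]$, $\beta_0=\E\beta$ and $\beta_1=\E[\beta s_j]$. With $\|\cdot\|$ the $L^2$ norm, we have $\alpha_0^2+\alpha_1^2\le\|\alpha\|^2$, and similarly for $\beta$. Let $e_h=1$ if $h\in\{a,b\}$, and $e_h=0$ otherwise. Since the $x^h$ are independent,
\[
\E[\chi\alpha\beta]=\tfrac12\big[\alpha_0(\beta_0+e_j\beta_1)+e_i\alpha_1(\beta_0-e_j\beta_1)\big]\le\tfrac1{\sqrt2}\|\alpha\|\,\|\beta\|.
\]
Combining this with \eqref{eq:cov}, $\rho\ge1/\sqrt2$ and the Cauchy--Schwarz inequality, we get
\[
\E[\chi f_ng_n]\le\rho\Big(\|\alpha\|\,\|\beta\|+\sqrt{1-\|\alpha\|^2}\sqrt{1-\|\beta\|^2}\Big)\le\rho.
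\]
By Fatou's lemma, $\E W_{ab}(f,g)\le\rho$.

\emph{Step 2: the bound holds almost surely.} Write $Y=(U_c,V_c)_c$. Suppose that, for some $\delta>0$, the set $E$ of pairs $(x,Y)$ at which the score exceeds $\rho+\delta$ has positive probability. Fix $\varepsilon\in(0,1)$. For a finite word $w$ of pairs of signs, let $Y^w=(U^w,V^w)$ be $Y$ with its initial segment overwritten by $w$, and put
\[
\pi_w(x)=\Prob\big((x,Y^w)\in E\mid x\big).
\]
Because the pairs are independent given $x$, we have $\Prob(E\mid x,Y_1,\dots,Y_h)=\pi_{(Y_1,\dots,Y_h)}(x)$. By L\'evy's zero-one law, this tends to $1$ almost surely on $E$. There are countably many words, so for some $w$ the set $F=\{x:\pi_w(x)>1-\varepsilon\}$ has positive probability. By the same law applied to $F$, we can overwrite finitely many coordinates of $x$ with constants so that the result $\tilde x$ lies in $F$ with probability greater than $1-\varepsilon$.

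Now consider a new system, with correlations $r_c(\tilde x)$ in place of $r_c(x)$, and with the sequences $f(\tilde x^i,U^w)$ and $g(\tilde x^j,V^w)$. It satisfies the hypotheses of the lemma. Since finitely many terms do not affect a long-run average, its score is the original score evaluated at $(\tilde x,Y^w)$. This exceeds $\rho+\delta$ with probability at least $(1-\varepsilon)^2$, and is never below $-1$. For small $\varepsilon$, its expectation exceeds $\rho$, contrary to Step 1.
\end{proof}

\subsection{Transmitting an arbitrary message}
Let $m\in[0,1]$ and $\rho=(3+m)/4$. Note that $1/\sqrt2<\rho\le1$.

\head{First block} The origin is $S$, who sends $m$ in all forward packets. The receiver draws $x=(x^1,\dots,x^K)$ and sends $x^i$ in all backward packets of $P_i$. Let $z_p\in[0,1]$ be the value with which the forward packet $p$ arrives, and $\hat x^q\in\{0,1\}^{\mathbb N}$ the value with which the backward packet $q$ arrives.

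\head{Second block} The origin is $R$. For each forward packet $p$ of the first block, he takes the first interval $J_p$, in a fixed enumeration of the intervals with rational endpoints, that contains $z_p$ and no $z_{p'}$ different from $z_p$. He sends $Q=(J_p)_p$ in all his packets. Note that $Q$ ranges over a countable set.

For each pair $(q,q')$ of backward packets of the first block, each pair of indices $i<j$ and each $n\in\mathbb N$, the sender independently draws two uniform signs whose product has mean
\[
\rho\,(-1)^{\hat x^q_n\hat x^{q'}_n}.
\]
For each $(q,q',i,j)$, this gives two sequences indexed by $n$. He assigns the first to $P_i$ and the second to $P_j$. In all his packets on a path, he sends the tuple of sequences assigned to that path.

\head{Exchange of bits} Three strings of $KN$ bits are then transmitted by Lemma \ref{lem:bit}. First, $S$ tells $R$ which packets were accused in the first block. Second, $R$ tells $S$ which packets were accused in the second block. Each can now compute the supported values of the block of which he was the destination. Third, if exactly one value $(J_p)_p$ is supported in the second block and $m\in J_p$ for some $p$, then $S$ names the first such $p$. Otherwise, he names no packet.

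\head{The decoding rule} The receiver uses the first of the following rules that applies.
\begin{enumerate}
\item If exactly one value is supported in the first block, he decodes that value.
\item If $S$ has named a packet $p$, he decodes $z_p$.
\item He decodes $\max\{0,4W-3\}$, where $W$ is the largest score $W_{ab}(f,g)$ over all $a\ne b$ and all sequences $f,g$ that reached him on two different paths in the second block.
\end{enumerate}
Every random draw is sent when it is made, so these instructions depend only on the players' histories. The protocol takes $(2+6KN)B=O(k^3\ell^2)$ stages.

\head{Correctness} Fix $m$ and pure strategies for the deviators. By Lemma \ref{lem:bit}, all bits are decoded correctly almost surely. By Lemma \ref{lem:support}, $m$ is supported in the first block, so rule (1) is correct when it applies. In particular, $m$ is one of the values $z_p$. Likewise, $Q$ is supported in the second block. So if $S$ names $p$, then $m$ lies in the true interval $J_p$, which forces $z_p=m$. Rule (2) is therefore correct too.

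If the first block is jammed, rule (1) applies by Lemma \ref{lem:support}. If the second is jammed, $Q$ is its only supported value and $S$ names a packet. It remains to show that $W=\rho$ almost surely when neither block is jammed.

In that case, the first block has clean backward packets $q,q'$ on distinct paths $P_a,P_b$, and the second has clean backward packets on paths $P_i,P_j$ with $i<j$. These packets depend only on the sets $D_t$. We have $\hat x^q=x^a$ and $\hat x^{q'}=x^b$, and the two sequences drawn for $(q,q',i,j)$ reach $R$ unchanged. By the strong law of large numbers, their score $W_{ab}$ is $\rho$. Hence $W\ge\rho$ almost surely.

For the reverse inequality, fix a possible value $Q_0$ of $Q$. Consider the modified run, with the same seeds, in which $R$ sends $Q_0$ in the second block whatever he has received. Fix $i\ne j$, and let $U$ and $V$ collect all the signs assigned to $P_i$ and to $P_j$. Over the two blocks, the only non-constant inputs to $P_i$ are $x^i$ and $U$. So every sequence that reaches $R$ on $P_i$ is a function of $(x^i,U)$. Similarly, every sequence that reaches him on $P_j$ is a function of $(x^j,V)$.

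The values $\hat x^q$ are functions of $x$. Given $x$, the signs shared between $P_i$ and $P_j$ thus form independent pairs with correlations $\pm\rho$. The remaining signs of $U$ and $V$ have their partners on other paths, so they are independent of each other and of these pairs. We pair each of them with an independent dummy sign. Lemma \ref{lem:corr} then gives $W\le\rho$ almost surely in the modified run. The actual run coincides with the modified one on the event $\{Q=Q_0\}$, so $\Prob(W>\rho,\ Q=Q_0)=0$. Summing over the countably many $Q_0$ gives $W\le\rho$ almost surely. This proves Theorem \ref{th:rel}. \qed

\medskip
The proof applies unchanged if the protocol starts after arbitrary earlier histories, which we simply hold fixed. It also applies with the roles of $S$ and $R$ exchanged.

\section{Proof of Theorem \ref{th:main}}

\emph{Necessity.} In the \emph{matching game}, $\Omega=M=A=\{0,1\}$, the states are equally likely, and $S$ and $R$ both earn $1$ if $a=\omega$ and $0$ otherwise. It has an equilibrium in which $a=\omega$. If $\kappa\le k$ and a separating set of size $\kappa$ sends fixed messages, the action is independent of the state. So this outcome cannot be implemented $k$-robustly.

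\emph{Sufficiency.} We use the mechanism of Theorem \ref{th:rel}, which does not depend on the game. Let $(\sigma^*,\tau^*)$ be an equilibrium of a direct game, with distribution $\mu$. Embed $M$ in $[0,1]$, and read any decoded number as an element of $M$ through a left inverse. The sender draws $m$ from $\sigma^*(\omega)$ and transmits it. The receiver decodes some $\hat m\in M$ and plays $\tau^*(\hat m)$. Call this profile $\sigma$.

By Theorem \ref{th:rel}, every profile in $\Sigma_k(\sigma)$ induces $\mu$. In particular, no intermediary gains by deviating. A deviation of $S$ induces a kernel from $\omega$ to $\hat m$, and this kernel is a strategy available to him in the direct game. Under a deviation of $R$, including early stopping, play depends on $\omega$ only through $m$. His action is thus given by a kernel from $M$ to $A$, which is again a strategy of the direct game. Neither deviation is profitable. \qed

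\section{Proof of Theorem \ref{th:med}}

Necessity follows from the matching game, as above. For sufficiency, let $\varphi$ be a communication equilibrium with distribution $\mu$. Choose $f:\Omega\times[0,1)\to A$ such that $f(\omega,\xi)$ has law $\varphi(\omega)$ for uniform $\xi$. Sums below are taken modulo $1$. The \emph{first} and \emph{last} intermediaries of the paths are those adjacent to $S$ and to $R$ along them.

A \emph{report} takes $N+\ell$ stages. On each path, the intermediary at one end sends a value at each of the first $N$ stages, and the others relay it to the opposite end. The report is \emph{unanimous} if all $KN$ copies arrive with the same value. Since $KN>k(N+\ell)$, some copy meets no fault. So if all the reporting intermediaries are instructed to send the same value, a unanimous report carries that value.

The protocol has three phases.
\begin{enumerate}
\item At stage $1$, $S$ broadcasts $(\omega,x)$ to the first intermediaries and $R$ broadcasts $y$ to the last intermediaries. The numbers $x$ and $y$ are uniform on $[0,1)$.
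\item The last intermediaries report $y$ to $S$. The first intermediary of $P_1$ notes the value $y_1$ that he sends when he handles the first copy. Then $R$ transmits $y$ to $S$ by Theorem \ref{th:rel}. The sender sets $\hat y$ equal to the value of the report if it is unanimous, and to the decoded value otherwise.
\item The sender broadcasts $\hat y$ to the first intermediaries, who report $(\hat y,f(\omega,x+\hat y))$ to $R$. Next, the first intermediary of $P_1$ sends $f(\omega,x+y_1)$, which is relayed along $P_1$. Finally, $S$ transmits $f(\omega,x+\hat y)$ by Theorem \ref{th:rel}.
\end{enumerate}
If the report of phase (3) is unanimous, with value $(y',a')$, the receiver plays $a'$ when $y'=y$, and plays the action relayed along $P_1$ when $y'\ne y$. If it is not unanimous, he plays the decoded action.

\emph{Robustness.} Under any profile in $\Sigma_k(\sigma)$, we have $\hat y=y$ almost surely. A unanimous report in phase (3) then has the value $(y,f(\omega,x+y))$, and the decoded action is almost surely $f(\omega,x+y)$. So $R$ plays $f(\omega,x+y)$ and the outcome is $\mu$. In particular, no intermediary gains by deviating.

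\emph{The sender.} Suppose that $S$ alone deviates. Let $(\omega',x')$ be his broadcast at stage $1$, and $y'$ his broadcast in phase (3). Then $y_1=y$, and the report of phase (3) is unanimous with value $(y',f(\omega',x'+y'))$. Whether or not $y'=y$, the receiver plays $f(\omega',x'+y)$. Since $y$ is independent of $(\omega,\omega',x')$, this action has conditional law $\varphi(\omega')$. The deviation amounts to misreporting the state to the mediator, and is not profitable.

\emph{The receiver.} Suppose that $R$ alone deviates. His broadcast $y$ at stage $1$ is independent of $(\omega,x)$. The report of phase (2) is unanimous, so $\hat y=y_1=y$. He does not hear the sender's first broadcast, and all later messages depend on $(\omega,x)$ only through $a=f(\omega,x+y)$. Conditional on $y$ and on all seeds other than the one that generates $x$, the pair $(a,\omega)$ has law $\mu$. His action is therefore a function of $a$ and of variables independent of $(a,\omega)$. The deviation amounts to disobeying the mediator, and is not profitable. \qed

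\section{Proofs of Theorem \ref{th:var} and Proposition \ref{prop:open}}

\subsection{Sufficiency}
In each part, $\ell$ bounds the number of intermediaries on each of the paths used, and $d$, $N$ and $B$ are defined as before.

(i) Use $k+2$ paths. Run the first and second blocks of the protocol for arbitrary messages, with values relayed privately, no accusations, and a constant in place of $Q$. Jamming a block would now require $(k+1)N>kB$ faults, so neither block is jammed. The proof that $W=\rho$ almost surely uses neither broadcasting nor the value of $K$. The receiver therefore decodes $m$ by rule (3) after $2B$ stages.

(ii) Use one block on $2k+1$ paths, with $m$ in all forward packets. At most $kB$ of them arrive with a wrong value, whatever the deviators know. Since $2kB=2kN+2d<(2k+1)N$, the majority value is $m$.

(iii) Use $2k\ge k+1$ paths. At stage $1$, $S$ sends $m$ to the first intermediary of each path. The players then run $N$ successive copies of the protocol of Theorem \ref{th:rel} on $k+1$ of the paths. Let $L$ be the total length of these copies. At each of these $L$ stages, the first intermediary of each of the $2k$ paths also sends $m$ in an additional field, which the others relay to $R$. We add $\ell$ stages for these values to arrive. The messages of $S$ and $R$ do not depend on the additional field.

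After stage $1$, there are at most $k(L+\ell)$ faults, including those of $S$ and $R$. If some value arrives more than $k(L+\ell)$ times in the additional field, $R$ decodes it. This value is $m$, because each wrong arrival requires its own fault. Otherwise, $R$ takes the majority among the outputs of the $N$ copies. In this case, at least $2kL-k(L+\ell)$ arrivals are wrong, so the intermediaries account for at least $kL-k\ell$ faults. That leaves at most $2k\ell=d$ faults for $S$ and $R$. Both are thus obedient throughout at least $d+1$ of the $N=2d+1$ copies, and these copies output $m$ almost surely.

\subsection{Necessity}
In each case, we take an arbitrary protocol and construct two admissible runs, with inputs $0$ and $1$, in which the receiver's history has the same law. This rules out reliable transmission. With the state as input, the same construction rules out robust implementation in the matching game. Given a separating set $C$, we write $X$ for the connected component of $S$ once $C$ is removed.

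\head{Part (i)} By Theorem \ref{th:rel}, we may assume that $\kappa=k+1$. Take a separating set $C$ of this size and two members $c_0,c_1$. The other $k-1$ members send fixed messages in both runs.

In run $w\in\{0,1\}$, the input is $w$, player $c_w$ is obedient, and $c_{1-w}$ sends fixed messages to $X$. Player $c_{1-w}$ privately simulates a copy of $X$ with input $1-w$, to which all other members of $C$ send fixed messages. He follows the protocol toward this copy and toward his neighbors outside $X$, treating the copy as if it were $X$. This is feasible because all open channels are private.

Each run has $k$ deviators. In both, the players outside $X\cup C$ face the same system: $c_0$ follows the protocol attached to a copy of $X$ with input $0$, and $c_1$ follows it attached to an independent copy with input $1$.

\head{Proposition \ref{prop:open} and part (ii)} We start with the proposition. Let $C=C_0\cup C_1$. Call $C_0$ and $C_1$ the \emph{halves}, and call the private channels between them \emph{cross channels}. We construct the two runs jointly. In run $w$, the input is $w$ and the deviators at stage $t$ are the members of $C_{(w+t)\bmod2}$. Thus, at each stage, each member of $C$ is obedient in exactly one run. Players in $X$ have independent seeds in the two runs, and players outside $X\cup C$ have the same seeds in both.

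For $v\in C$, let $z_v^t$ be the tuple of messages that $v$ sends at stage $t$ in the run in which he is obedient. In the other run he sends $z_v^t$ too, except on his cross channels, where he sends a \emph{note}. The note lists $z_v^s$ for $s\le t$, and $z_u^s$ for all $u$ in the other half and $s\le t-1$. By induction, the players outside $X\cup C$ have identical histories in the two runs.

We must check that a deviator can compute these messages. Give the deviators of each run the seeds used by $X$, and by the obedient members of $C$, in the other run. These are independent of the seeds of the obedient players in their own run. At stage $1$, a deviator $v$ computes $z_v^1$ from its seed. Suppose that $v$ deviates at a stage $t\ge2$. He was obedient at stage $t-1$, while the other half deviated and sent him notes. He therefore knows $z_u^s$ for all $u\in C$ and $s\le t-2$. He also knows $z_u^{t-1}$ when $u=v$ or $u$ is in the other half. He can now reconstruct his history through stage $t-1$ in the other run:
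\begin{itemize}
\item the messages of $X$ through stage $t-1$ are determined by its input, its seeds and the $z_u^s$ with $s\le t-2$;
\item the messages on his incoming and outgoing cross channels are either entries of tuples that he knows, or notes made of such tuples;
\item all other messages in his history are the same in both runs.
\end{itemize}
From this history and the corresponding seed, he computes $z_v^t$ and then his note. This proves Proposition \ref{prop:open}.

For part (ii), we may assume that $k+1\le\kappa\le2k$. Split a separating set of size $\kappa$ into two non-empty halves of size at most $k$. Use the same construction, except that the notes pass outside the network and a deviator sends $z_v^t$ on all his channels.

\head{Part (iii)} Split the neighbors of $S$ into sets $C_0$ and $C_1$ with $|C_0|\le k$ and $|C_1|\le k-1$. Draw independently the tuples $z^0$ and $z^1$ that $S$ would send at stage $1$ with inputs $0$ and $1$. Consider the following behavior from stage $2$ on. The sender follows the protocol as if his input were $0$ and he had sent $z^0$. The members of $C_1$ follow it as if he had sent $z^0$, and the members of $C_0$ as if he had sent $z^1$. All other players are obedient.

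This behavior arises when the input is $0$, $S$ sends $z^0$, and the deviators are the members of $C_0$. It also arises when the input is $1$, $S$ sends $z^1$, and the deviators from stage $2$ on are $S$ and the members of $C_1$. The two runs differ only in the sender's input and first messages, which $R$ does not observe. \qed

\end{document}
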